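# Stable multi-ring and spherical solitons in imbalanced fermionic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ginzburg-Landau free energy of an imbalanced fermionic superfluid, with its microscopic coefficients, has solitons with any number of concentric nodal rings. They are local minima with respect to all complex perturbations, with no symmetry imposed. We also prove that the three-dimensional model, in which no stable soliton had been found, has stable spherical solitons with any number $N\geq3$ of nodal spheres. These are supported by the spontaneous curvature of an unevenly spaced stack of nodal walls. Both results hold near the point where the wall tension vanishes. There the uniform background is locally stable, but is not the global minimum.

## I. Introduction

A fermionic population imbalance lowers the energy of nodes in the order parameter, and eventually produces the Larkin-Ovchinnikov (LO) state. Barkman, Samoilenka, Winyard and Babaev [1] found numerically that the corresponding Ginzburg-Landau (GL) model [2] has stable solitons with one to four nodal rings. They conjectured that every number of rings becomes stable as the energy of a nodal line tends to zero. In three dimensions they found no stable solution, and suggested that nodal spheres may be unstable. Related spin-polarized droplets, including a multi-shell excitation whose stability was left open, occur in simulations of strongly interacting gases [3,4].

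The mechanisms involved have precedents in other systems. Large stable droplets near the bending instability of a domain wall were obtained from amplitude equations in [5]. The curvature elasticity [6] of walls in real fourth-order GL models was developed in [7,8], and the binding of one-dimensional kinks by oscillating tails is classical [9,10]. For the real Swift-Hohenberg equation there are computer-assisted proofs of individual localized solutions, in some cases including stability [11,12]. These results do not cover a complex order parameter, where a node can unwind through the gapless phase mode.

In this paper we prove the existence and stability of ring solitons for every $N$, and of spherical solitons for every $N\geq3$. No property of the nodal wall is assumed or taken from simulations.

## II. Ginzburg-Landau model

We use the free-energy density [1,2]

$$
f=\alpha|\psi|^2-2|\psi|^4+|\psi|^6-c_1|\nabla\psi|^2+\tfrac{c_1}{2}|\Delta\psi|^2+c_2|\psi|^2|\nabla\psi|^2+\tfrac{c_2}{4}\mathrm{Re}\,(\psi^*\nabla\psi)^2. \tag{1}
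$$

Here $c_2=2c_1$, with $c_1=8/3$ in dimension $d=2$ and $c_1=20/9$ for $d=3$. The uniform state has amplitude $m$, where $m^2=(2+\sqrt{4-3\alpha})/3$. Define

$$p=2-2/m^2,\qquad c_0=3.6-1.8p,\qquad \lambda=6.48/c_1 .$$

After the rescaling in Appendix A, the excitation energy is $F=\int e$, with

$$
e=|\Delta\psi|^2+(7.2|\psi|^2-c_0)|\nabla\psi|^2+1.8\,\mathrm{Re}\,(\psi^*\nabla\psi)^2+\lambda W(|\psi|) \tag{2}
$$

and $W(u)=(1-u^2)^2(u^2+p)$. Put $G_+=9u^2-c_0$ and $G_-=5.4u^2-c_0$. A real solution obeys

$$
\mathcal E(u)\equiv\Delta^2u-G_+\Delta u-9u|\nabla u|^2+\tfrac\lambda2W'(u)=0. \tag{3}
$$

For $\psi=u+\phi+iv$, the second-order change in energy is $Q_+(\phi)+Q_-(v)$, where

$$
\begin{aligned}
Q_\pm(\phi)&=\int(\Delta\phi)^2+G_\pm|\nabla\phi|^2+P_\pm\phi^2,\\
P_+&=-9|\nabla u|^2-18u\Delta u+\tfrac\lambda2W''(u),\\
P_-&=1.8|\nabla u|^2-3.6u\Delta u+\lambda W'(u)/(2u).
\end{aligned}\tag{4}
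$$

We call $u$ *stable* if two conditions hold:

1. $Q_\pm\geq0$, and the only zero modes are translations and the global phase.
2. $F[\psi]\geq F[u]$ for every complex $\psi$ with $\|\psi-u\|_{H^2}$ sufficiently small.

## III. Nodal walls and long-range inter-wall forces

Consider a flat wall $U(y)$ with tension $\sigma=\int e\,dy$. For a perturbation with transverse wave number $\sqrt\tau$, Eq. (4) becomes

$$
q_\pm^\tau(\phi)=q_\pm(\phi)+\tau b_\pm(\phi)+\tau^2\|\phi\|^2,\qquad b_\pm(\phi)=\int2\phi'^2+G_\pm\phi^2. \tag{5}
$$

Here $q_\pm$ is the one-dimensional version of $Q_\pm$ and $\|\cdot\|$ is the $L^2$ norm. Let $L$ and $B$ be the operators of $q_+$ and $b_+$. Appendix B proves the following properties for both values of $c_1$.

**(W1)** There is an odd wall $U$, smooth in $\alpha$, with $U(\infty)=1$, $U'(0)>0$ and $U>0$ for $y>0$. Its tension satisfies $d\sigma/d\alpha<0$ and vanishes at a point $\alpha_*$, where

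$$0.855<\alpha_*<0.859\quad(d=2),\qquad 0.897<\alpha_*<0.901\quad(d=3).$$

**(W2)** At $\alpha_*$, $q_+\geq0$ with kernel spanned by $U'$, and $q_+^\tau>0$ for $\tau>0$. Moreover $b_+(U')=0$, and the bending rigidity is positive:

$$
\kappa=\|U'\|^2-\langle BU',L^{-1}BU'\rangle\geq0.19\|U'\|^2. \tag{6}
$$

**(W3)** At $\alpha_*$, $q_-\geq0$ on functions with $v'\in H^1$, with kernel spanned by $U$. Also $q_-^\tau>0$ for $\tau>0$.

The second term in Eq. (6) describes relaxation of the profile under bending [8]. It is absent from the estimate in [1].

The tail of the wall decays with exponents solving $\mu^4-g\mu^2+4\lambda(1+p)=0$, where $g=9-c_0$. Since $g^2<16\lambda(1+p)$, we can take $\mu=\mu_R+i\mu_I$ with both parts positive. The stable manifold theorem gives

$$1-U=\mathrm{Re}(Ce^{-\mu y})+O(e^{-2\mu_Ry}),$$

and $C\neq0$ because $U\not\equiv1$. Two walls at separation $s$ then interact through (Appendix C)

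$$
I(s)=2\,\mathrm{Re}\left[C^2\mu(2\mu^2-g)e^{-\mu s}\right], \tag{7}
$$

which we evaluate at $\alpha_*$. Its minima $D_k$ are spaced by $2\pi/\mu_I$ and satisfy

$$I(D_k)=-\epsilon_k,\qquad I''(D_k)=|\mu|^2\epsilon_k,\qquad \epsilon_{k+1}=\Gamma\epsilon_k,\qquad \Gamma=e^{-2\pi\mu_R/\mu_I}<1 .$$

Now fix $N$ and place walls at radii $R_j=R+\xi_j$, with $\sum_j\xi_j=0$ and gaps $s_j=R_{j+1}-R_j$. Write $n=d-1$, $\eta=1/R$ and $\epsilon=\epsilon_k$. We let $k\to\infty$ in the regime

$$
s_j=D_k+O(1),\qquad |\sigma|+\eta^2=\tilde O(\epsilon),\qquad \eta\geq\epsilon. \tag{8}
$$

The symbol $\tilde O$ allows powers of $|\ln\epsilon|$, and $\gamma$ will denote a small positive exponent.

Appendix C eliminates all radial degrees of freedom except the $R_j$. It produces fields $u_{\mathbf R}$, each with exactly $N$ nodes, whose energy per unit solid angle is

$$
\mathcal F=R^n\Phi(s,\eta),\qquad \Phi=\Phi_0+\eta\Phi_1+\eta^2\Phi_2+\tilde O(\eta^3), \tag{9}
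$$

$$
\begin{aligned}
\Phi_0&=N\sigma+\textstyle\sum_jI(s_j)+O(\epsilon^{1+\gamma}),\\
\Phi_1&=\tfrac n2\textstyle\sum_j(\xi_j+\xi_{j+1})I(s_j)+O(\epsilon^{1+\gamma}),\\
\Phi_2&=N\kappa+O(\epsilon^\gamma)\quad(d=2),\qquad \Phi_2=\tilde O(1)\quad(d=3).
\end{aligned}\tag{10}
$$

These expansions can be differentiated in $s$ and $\eta$. Critical points of $\mathcal F$ are exact solutions of Eq. (3).

In both applications below, the first two $s$ derivatives of $\Phi-\sum_jI(s_j)$ are $O(\epsilon^{1+\gamma})$. Hence, at fixed $\eta$, $\Phi$ has a local minimum within $O(\epsilon^\gamma)$ of any choice $s_j\in\{D_k,D_{k+1}\}$. Its Hessian there is bounded below by a positive multiple of $\epsilon$. The minimum value $\hat\Phi(\eta)$ obeys

$$
\hat\Phi'=\Phi_1+2\eta\Phi_2+\tilde O(\eta^2),\qquad
\hat\Phi''=2\Phi_2+\tilde O(\eta)+O\!\left(|\nabla_s\partial_\eta\Phi|^2/\epsilon\right). \tag{11}
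$$

It remains to minimize $\hat{\mathcal F}(R)=R^n\hat\Phi(1/R)$.

## IV. Ring solitons

**Result 1.** *Let $d=2$. For every $N\geq1$ there is $\alpha_N<\alpha_*$ such that, for all $\alpha\in(\alpha_N,\alpha_*)$, the model has a stable soliton with exactly $N$ nodal circles. As $\alpha\to\alpha_*$,*

$$
R_j=\sqrt{\kappa/\sigma}\,[1+o(1)],\qquad F=4\pi N\sqrt{\kappa\sigma}\,[1+o(1)]. \tag{12}
$$

Given a small $\sigma>0$, choose $k$ so that $\epsilon$ is within a factor $\Gamma$ of $\sigma/|\ln\sigma|$. Take all gaps near $D_k$. For $\sigma/2\leq\kappa\eta^2\leq2\sigma$, condition (8) holds and $\nabla_s\partial_\eta\Phi=o(\epsilon^{1/2})$. Equations (10) and (11) give

$$
\begin{aligned}
\hat{\mathcal F}'&=\hat\Phi-\eta\hat\Phi'=N(\sigma-\kappa\eta^2)+o(\sigma),\\
\hat{\mathcal F}''&=\eta^3\hat\Phi''=2N\kappa\eta^3[1+o(1)].
\end{aligned}\tag{13}
$$

The first derivative changes sign on this interval and the second is positive. This gives a nondegenerate radial minimum satisfying Eq. (12). Its stability against all other perturbations is proved in Sec. VI.

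In particular, the radius diverges as $(\alpha_*-\alpha)^{-1/2}$ and the energy vanishes as $(\alpha_*-\alpha)^{1/2}$.

## V. Spherical solitons

The bending energy of a sphere is independent of its radius, so the balance in Eq. (13) is unavailable in three dimensions. However, $\Phi_1$ contributes a term linear in $R$. It acts as a spontaneous curvature, and it is negative if the outermost pair of walls is the most strongly bound.

**Result 2.** *Let $d=3$. For every $N\geq3$ there is a sequence of open intervals of $\alpha$, accumulating at $\alpha_*$ from below, on which the model has a stable finite-energy soliton with exactly $N$ concentric nodal spheres.*

Take the outermost gap near $D_k$ and all others near $D_{k+1}$. Since $\xi_j+\xi_{j+1}=(2j-N)D_k+O(1)$, Eq. (10) gives

$$
\Phi_1=-(1-\Gamma)(N-2)D_k\,\epsilon+O(\epsilon), \tag{14}
$$

which is negative for large $k$.

Fix $\eta=\epsilon^{3/4}$. The condition $\hat{\mathcal F}'=0$ is $2\hat\Phi=\eta\hat\Phi'$, or

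$$N\sigma-[1+(N-2)\Gamma]\epsilon+o(\epsilon)=0 .$$

By the intermediate value theorem it holds for some $\alpha$ with $0<\sigma<\epsilon$. At this point $\Phi_2$ cancels from the second derivative. Using Eq. (11) with $\nabla_s\partial_\eta\Phi=\tilde O(\eta)$, we obtain

$$
\hat{\mathcal F}''=\eta(\eta\hat\Phi''-\hat\Phi')=\eta\left[-\Phi_1+\tilde O(\epsilon^{5/4})\right]>0. \tag{15}
$$

The minimum is nondegenerate, so it persists with the same estimates on an open interval of $\alpha$. The choice of $\eta$ also ensures $|\Phi_1|\ll\eta$, which will prevent the spheres from deforming.

## VI. Stability

We decompose perturbations into normalized angular harmonics of degree $l$, and put $\tau=l(l+d-2)\eta^2$. It suffices to consider sequences with $\epsilon\to0$ along which $\tau$ has a limit in $[0,\infty]$. When the limit is nonzero, Appendix C shows that both $Q_\pm$ are positive. We therefore take $\tau\to0$.

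For a real radial profile $\phi$,

$$
R^{-n}Q_+=R^{-n}Q_+\big|_{l=0}+\tau\hat b+\tau^2\hat c,
$$

$$
\hat b(\phi)=\int(-2\phi\Delta_r\phi+G_+\phi^2)\,(r/R)^{n-2}dr,\qquad \hat c(\phi)=\int\phi^2\,(r/R)^{n-4}dr .
$$

Write $\phi=\sum_ja_jt_j+\chi$. Here $t_j=-\partial u_{\mathbf R}/\partial R_j$, and $\chi$ lies in the space $X$ of Appendix C, on which $Q_+$ is uniformly coercive. At a critical point, the $t_j$ are orthogonal to $X$ with respect to $Q_+|_{l=0}$. We cut them off for $r<R/2$, at a cost exponentially small in $R$.

Minimizing over $\chi$ leaves an $N\times N$ matrix acting on the $a_j$:

$$
\mathcal M(\tau)=\mathcal M_0+\tau\mathcal M_1+\tau^2[\kappa\mathbb 1+o(1)], \tag{16}
$$

where $\mathcal M_0=\frac12R^{-n}\,\mathrm{Hess}\,\mathcal F$ and $(\mathcal M_1)_{ij}=\hat b(t_i,t_j)$. To obtain the last term, note that the minimizing $\chi/\tau$ is bounded by coercivity. Near wall $j$ it converges weakly to $\mp a_jL^{-1}BU'$, which reproduces Eq. (6).

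By Eq. (C3),

$$t_j=\pm(U'+\eta U_1')(r-R_j)+o(\epsilon^{1/2}),$$

with $U_1$ even. In $\hat b(t_j,t_j)$ the leading term is $b_+(U')=O(\sigma)$. Each term of first order in $\eta$ is either a multiple of it or has an odd integrand. Overlaps between different walls are $\tilde O(\epsilon)+O(\eta\epsilon^\gamma)$. Hence $\mathcal M_1=o(\epsilon^{1/2})$.

On relative displacements, $\sum_ja_j=0$, it follows that $\mathcal M(\tau)$ is bounded below by a positive multiple of $\epsilon+\tau^2$.

For the remaining direction take $z=d\mathbf R/dR$ along the minimizing gaps. This vector tends to $(1,\dots,1)$ and is $\mathcal M_0$-orthogonal to the relative displacements. Eliminating the latter costs

$$\frac{[o(\epsilon^{1/2}\tau)+o(\tau^2)]^2}{\epsilon+\tau^2}=o(\tau^2).$$

The sign of $Q_+$ is thus decided by a single number,

$$
\omega(\tau)=\omega_0+\omega_1\tau+N\kappa\tau^2[1+o(1)],\qquad \omega_0=\tfrac12\eta^n\hat{\mathcal F}''>0,
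$$

where $\omega_1$ does not depend on $\tau$. Translation invariance fixes $\omega_1$, because $\omega$ must vanish at the $l=1$ value $\tau_1=n\eta^2$. For $\tau\geq\tau_1$ we obtain

$$
\omega(\tau)=(\tau-\tau_1)\left(N\kappa\tau-\omega_0/\tau_1\right)+o(\tau^2). \tag{17}
$$

For rings, Eq. (13) gives $\omega_0/\tau_1^2\to N\kappa$. For spheres, Eq. (15) gives $\omega_0/\tau_1^2\simeq|\Phi_1|/(8\eta)\to0$. Since $\tau\geq3\tau_1$ for $l\geq2$, all these modes are positive. Thus $Q_+\geq0$, and translations are its only zero modes.

Appendix D proves the corresponding statement for $Q_-$ and deduces nonlinear local minimality. This completes the proofs of Results 1 and 2.

## VII. Conclusions

We have shown that the GL model of an imbalanced superfluid has stable ring solitons with arbitrarily many nodes, and stable spherical solitons with three or more.

Result 1 proves the conjecture of [1] with the transition identified, as in the argument given there, with the zero of the wall tension. Strictly, the two points differ. By Eq. (10), a bound pair of flat walls has negative energy once $\sigma$ is small enough, so the uniform state ceases to be the global minimum somewhat below $\alpha_*$. In our asymptotic regime the background is therefore metastable. Our interval for $\alpha_*$ contains the numerical transition value $0.857$ of [1]. However, $\alpha_N$ is not explicit, and we have not proved that every branch extends into the region where the background is the ground state.

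The spherical solitons are large and weakly bound, and our construction gives them only in narrow parameter windows. This is consistent with their absence from the search in [1]. Their energy barriers, the cases $N=1,2$ in three dimensions, and a proof for soliton sacks remain open.

## Appendix A: Rescaling of the Ginzburg-Landau functional

Since $\alpha=4m^2-3m^4$, the potential in Eq. (1) exceeds its uniform value by $(|\psi|^2-m^2)^2(|\psi|^2+2m^2-2)$. Measure $\psi$ in units of $m$ and length in units of $3/(\sqrt5\,m)$. Dividing the excess density by $25c_1m^6/162$ gives Eq. (2). In the range considered, $p$ decreases with $\alpha$.

## Appendix B: The flat wall

In this appendix, integrals and norms are over $y>0$ unless stated otherwise, and $E=\int_0^\infty e\,dy$. We write $T=\tanh y$ and $S=1-T^2$. For $\phi(0)=0$ we use

$$
\int\phi'^2\geq\int[(\nu+1)(\nu+2)S-\nu^2]\phi^2,\qquad \nu\geq0. \tag{B1}
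$$

This holds because the bracket equals $-h''/h$ for the positive function $h=TS^{\nu/2}$.

### 1. Approximate solution

The residual of $T$ is

$$\rho=\mathcal E(T)=TS\,[2g-8-2\lambda(1+p)+3(\lambda-1)S].$$

Take $u_0=T+w_0$, where $w_0=HS$ and $H=\beta_3y^3+\beta_1y$. Let $L_T$ be the linearization at $T$. The residual to linear order in $w_0$ is

$$
\rho_1=\rho+L_Tw_0=\rho+H\rho'+TS(4g-32+42S)H'+S(24-g-27S)H''-8TSH''' .
$$

Its norm has a closed form. For even $k$, the moments $J_{k,j}=\int y^kS^j$ obey

$$2j(2j+1)J_{k,j+1}=4j^2J_{k,j}-k(k-1)J_{k-2,j},\qquad \int y^{k+1}TS^j=\frac{k+1}{2j}J_{k,j},$$

with $J_{k,1}=1,\ \pi^2/12,\ 7\pi^4/240,\ 31\pi^6/1344$ for $k=0,2,4,6$. The table lists our parameter choices and the rounded integrals at $p=p_0$, with $\ell_k=L_T(y^kS)$.

| | $d=2$ | $d=3$ |
|---|---|---|
| $\lambda$ | 2.43 | 2.916 |
| $p_0$ | 0.1225 | 0.09 |
| $\beta_3$ | 0.019 | 0.026 |
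| $\beta_1$ | −0.008 | 0 |
| $\langle\rho,\rho\rangle$ | 0.141038 | 0.240099 |
| $\langle\rho,\ell_3\rangle$ | −6.7372 | −9.0082 |
| $\langle\ell_3,\ell_3\rangle$ | 330.87 | 339.58 |
| $\langle\rho,\ell_1\rangle$ | 1.6947 | not needed |
| $\langle\ell_1,\ell_3\rangle$ | −69.714 | not needed |
| $\langle\ell_1,\ell_1\rangle$ | 36.272 | not needed |
| $\langle\rho_1,\rho_1\rangle$ | 0.00087 | 0.00123 |
| $E[T]+\langle\rho,w_0\rangle$ | 0.00019 | −0.00059 |

From now on $|p-p_0|\leq0.001$. The explicit function $w_0$ satisfies

$$-0.002\leq w_0\leq0.0161,\qquad |w_0'|\leq0.019,\qquad |Tw_0'|\leq0.013,$$
$$\|w_0\|\leq0.02,\qquad\|w_0'\|\leq0.018,\qquad\|w_0''\|\leq0.034 .$$

These give $\|\partial_p\rho_1\|<1.2$, and hence $\|\rho_1\|\leq0.0365$.

Define $\Omega=T[\lambda(60T^2-24+12p)+36S]$. It obeys $|\Omega|\leq\min(109,\,111-109S)$ and $\Omega w_0\geq-0.1$. The nonlinear residual $\rho_2=\mathcal E(u_0)-\rho_1$ is

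$$\rho_2=-[(18T+9w_0)w_0w_0']'+9u_0w_0'^2+\vartheta w_0^2,$$

where $\vartheta=\Omega/2+O(w_0)$ satisfies $|\vartheta|\leq56$. Therefore

$$|\langle\rho_2,\phi\rangle|\leq0.0205\|\phi\|+0.005\|\phi'\|.\tag{B2}$$

### 2. Existence and vanishing tension

Let $K=-\partial_y^2+\frac12-\frac92S$. For $\phi(0)=0$ define

$$[\phi]^2=\|K\phi\|^2+\int4.25\,\phi'^2+(10.2-25.3S)\phi^2 .$$

Equation (B1) with $\nu=1,\ 2.55,\ 1.6$, together with $\|\phi\|_\infty^2\leq\|\phi\|\|\phi'\|$, gives respectively

$$\|\phi\|\leq0.41[\phi],\qquad\|\phi'\|\leq0.615[\phi],\qquad\|\phi\|_\infty\leq0.473[\phi].\tag{B3}$$

The case $\nu=1$ also gives

$$\|\phi''\|\leq\|K\phi\|+4\|\phi\|\leq1.92[\phi],\qquad\int18\phi'^2+(111-109S)\phi^2\leq16[\phi]^2 .$$

By Eqs. (B2) and (B3), $|\langle\mathcal E(u_0),\phi\rangle|\leq0.0265[\phi]$.

Write $q_u$ for the real Hessian at a profile $u$. Integration by parts gives

$$q_T=\|K\phi\|^2+\int(g-1)\phi'^2+M\phi^2,$$

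where $g-1\geq4.56$ and

$$M=4\lambda(1+p)-\tfrac14+[22.5-\lambda(18+6p)]S+(15\lambda-38.25)S^2\geq10.6-25.3S .$$

For $u=T+w$, convexity of $u^4$ gives

$$q_u-q_T\geq\int18Tw\,\phi'^2+36uw'\phi\phi'+(\Omega w-35w^2)\phi^2 .$$

Put $w=w_0+\zeta$ with $[\zeta]\leq r_0=0.036$, so that $-0.02\leq w\leq0.034$. We have $36|uw_0'\phi\phi'|\leq0.246(\phi^2+\phi'^2)$. Thus the terms containing $w_0$, together with $35w^2$, are absorbed by the difference between $q_T$ and $[\phi]^2$. The remaining terms give

$$
q_u\geq[\phi]^2-16\|\zeta\|_\infty[\phi]^2-37.3\|\zeta'\|\|\phi\|_\infty\|\phi'\|\geq(1-14.3[\zeta])[\phi]^2\geq0.48[\phi]^2. \tag{B4}
$$

Hence $E[u_0+\zeta]$ is uniformly convex on the ball $[\zeta]\leq r_0$. Its outward derivative on the boundary is positive, because $r_0-7.15r_0^2>0.0265$. It therefore has a unique interior minimizer $U=T+w$, which is smooth in $p$. The natural boundary condition $U''(0)=0$ makes the odd extension a smooth solution.

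Using $\|\zeta'\|_\infty^2\leq2\|\zeta'\|\|\zeta''\|$, we record

$$\|w\|\leq0.035,\qquad\|w'\|\leq0.041,\qquad\|w''\|\leq0.104,\qquad|w'|\leq0.075. \tag{B5}$$

In particular $U'(0)>0$, and $U>0$ for $y>0$.

Next, $E[T]=\frac23[(1.8+\lambda)p-1+\lambda/5]$. The energy $E[U]$ differs from $E[T]+\langle\rho,w_0\rangle$ by less than $0.002$. The three contributions to this difference are:

- $|\langle\rho_1,w_0\rangle|\leq0.00073$;
- the nonlinear term, at most $0.00034$ by Eq. (B2);
- $E[u_0]-E[U]\leq0.0265^2/0.82$, by Eq. (B4) and Taylor's formula.

The quantity $E[T]+\langle\rho,w_0\rangle$ is below $-0.0025$ at $p_0-0.001$ and above $0.0025$ at $p_0+0.001$. Since

$$d\sigma/dp=2\int1.8U'^2+\lambda(1-U^2)^2>0,$$

property (W1) follows.

We now set $\sigma=0$. Stationarity under rescaling of $y$ then gives

$$\int U''^2=\int\lambda W(U)=-\tfrac12\int G_+U'^2, \tag{B6}$$

so $b_+(U')=0$.

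### 3. Real perturbations

On the whole line write $\phi=aU'+\chi$ with $\chi(0)=0$. Since $LU'=0$, we have $q_+(\phi)=q_+(\chi)$. Applying Eq. (B4) on each half-line shows that $q_+\geq0$, with kernel spanned by $U'$.

On a half-line,

$$b_+(U',\chi)=\int(g-8+3S)S\chi+\int\Big(2w''-\int_T^UG_+\,du\Big)\chi' .$$

Here $\|(g-8+3S)S\|\leq0.53$, $|G_+|\leq6.25$ and $\|U'\|\geq0.775$. Hence

$$|b_+(U',\chi)|\leq0.53\|\chi\|+0.43\|\chi'\|\leq0.9\|U'\|\,q_+(\chi)^{1/2},$$

which proves Eq. (6).

Also $G_+\geq5.2-9S$, so Eq. (B1) yields

$$b_+(\chi)\geq0.5\|\chi'\|^2+3.7\|\chi\|^2\geq2\|\chi\|\,|b_+(U',\chi)|/\|U'\| .$$

Using $|a|\|U'\|\leq\|\phi\|+\|\chi\|$ and adding the two half-lines, we find $b_+(\phi)\geq-1.8\|\phi\|\,q_+(\phi)^{1/2}$. Therefore $q_+^\tau\geq0.1(q_++\tau^2\|\phi\|^2)$, which completes (W2).

### 4. Imaginary perturbations

In any dimension, a solution $u$ is a zero mode of $Q_-$. Subtracting $Q_-(u,u\theta^2)=0$ gives

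$$Q_-(u\theta)=\int h[\theta],\qquad h[\theta]=(u\Delta\theta+2\nabla u\cdot\nabla\theta)^2+(G_-u^2-2u\Delta u)|\nabla\theta|^2. \tag{B7}$$

For the flat wall, integration by parts turns this into

$$q_-(U\theta)=\int(U\theta''+4w'\theta')^2+\mathcal K\theta'^2,$$
$$\mathcal K=G_-U^2+8TSU+2S^2+8Sw'-10w'^2\geq1.6+0.3S-0.6S^2\geq1.3 .$$

The inequality uses $c_0\leq3.44$ and the pointwise bounds on $w$ and $w'$. We treat odd and even $v$ separately, and by density we may take $v$ smooth.

An odd $v$ has the form $U\theta$, so $q_-(v)\geq1.3\|\theta'\|^2$. Since $G_-\geq1.74-5.4S$, Eq. (B1) with $\nu=0$ gives $b_-(v)\geq0$. This proves (W3) in the odd sector.

For even $v$, the positive function $S^{0.45}$ gives $\int v'^2\geq\int(1.71S-0.81)v^2$. Thus $b_-(v)\geq-2\int Sv^2$, and

$$q_-^\tau(v)\geq\tilde q(v)\equiv q_-(v)-\int S^2v^2 .$$

Write $v=a+U\theta$, with $a=v(0)$ and $\theta(0)=0$. Then

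$$\tilde q(v)=a^2\tilde q(1)+2a\langle\Pi,\theta'\rangle+\tilde q(U\theta),\qquad\Pi(y)=\int_y^\infty(P_--S^2)U .$$

We bound the three terms in turn.

*First term.* Subtracting $q_-(U)=0$ and using Eq. (B6) gives

$$q_-(1)=(1+p)\int1.8U'^2+\lambda(1-U^2)^2\geq\tfrac43(1+p)\sqrt{1.8\lambda}.$$

Hence $\tilde q(1)>2.4$.

*Last term.* We have $\theta(y)^2\leq y\|\theta'\|^2$ and $\int yS^2U^2<0.17$. Hence $\tilde q(U\theta)\geq1.1\|\theta'\|^2$.

*Cross term.* The field equation gives $\int_y^\infty P_-U=U'''-G_-U'$. Therefore

$$\Pi=\Pi_0+Z'-\int_y^\infty S^2w,\qquad\Pi_0=(2.2-1.8p)S-0.85S^2,\qquad Z=w''-\int_T^UG_-\,du .$$

Here $Z(0)=0$, $\|Z\|\leq0.225$, $\|\Pi_0\|^2\leq1.26$ and $\|\Pi_0'\|\leq0.84$. The integral of $S^2w$ has norm below $0.02$. The field equation also gives

$$Z''=-\rho+3.6U^2w''-1.8U(2S+w')w'-\left[1.8S^2+7.2TS(2T+w)+\tfrac\lambda2W''(\bar u)\right]w,$$

with $\bar u$ between $T$ and $U$. The bracket is bounded by $23$, so Eq. (B5) gives $\|Z''\|<2$. Integrating by parts,

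$$\|\Pi_0+Z'\|^2\leq\|\Pi_0\|^2+\|Z\|\,(2\|\Pi_0'\|+\|Z''\|)<2.1,$$

and so $\|\Pi\|<1.5$.

Altogether $\tilde q(v)\geq2.4a^2-3|a|\|\theta'\|+1.1\|\theta'\|^2$, which is positive definite. This proves (W3).

## Appendix C: Reduction to the nodal radii

Let $V=\mathrm{const}+\sum_j(-1)^{N-j}U(r-R_j)$, with $V(\infty)=1$. Let $X$ be the space of profiles satisfying $\int\phi\,U'(r-R_j)\,dr=0$ for every $j$. All tails are smoothly cut off for $r<R/2$.

### 1. Coercivity

Consider a sequence with $\epsilon\to0$, $u-V\to0$ in $C^2$, and $\tau\to\tau_\infty$. Normalize $\phi$ so that its Hessian about the uniform state equals $R^n$. That Hessian is equivalent to the squared $H^2$ norm. It differs from $Q_+$ by lower-order terms whose coefficients are small away from the walls.

If $\tau_\infty=\infty$, these terms vanish in the limit. Otherwise let $\phi_j$ be the weak limit of $\phi(R_j+y)$, and let $\nu_j$ be its uniform-state Hessian at $\tau_\infty$. Then $\sum_j\nu_j\leq1$, and Rellich's theorem gives

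$$R^{-n}Q_+(\phi)\to1-\sum_j\nu_j+\sum_jq_+^{\tau_\infty}(\phi_j). \tag{C1}$$

By (W2), this is positive if $\tau_\infty>0$ or if $\phi\in X$. In particular $Q_+$ is uniformly coercive on $X$ in every angular sector.

For $\tau_\infty>0$ the same argument applies to $Q_-$, using (W3). In that case the angular gradient controls $v$ near the stack, and $P_-$ decays exponentially away from it.

### 2. Construction

We solve

$$r^n\mathcal E(V+\phi)\in\mathrm{span}\{U'(r-R_j)\},\qquad\phi\in X. \tag{C2}$$

In norms taken per unit wall area, the residual of $V$ is $\tilde O(\epsilon+\eta)$. Coercivity and the contraction principle give a unique small solution, smooth in the parameters. We set $u_{\mathbf R}=V+\phi$.

This field is $C^2$-close to $V$, so it has exactly $N$ nodes by (W1). The derivatives $\partial u_{\mathbf R}/\partial R_j$ span a complement of $X$. Hence the Lagrange multipliers in Eq. (C2) vanish at a critical point of $\mathcal F$.

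Coercivity survives conjugation by exponential weights of small fixed rate. The inverse of the linearization is therefore exponentially local, uniformly in $\epsilon$.

Put $x=r-R$ and expand $\Delta_r=\partial_x^2+n\eta(1+\eta x)^{-1}\partial_x$. Equation (C2) can then be solved order by order, $\phi\sim\sum_i\eta^i\phi^{(i)}$. The coefficients and their $s$ derivatives are $\tilde O(1)$ and decay exponentially away from the stack, and $\phi^{(0)}=\tilde O(\epsilon)$.

The same contraction estimate bounds the truncation error, and its derivatives in the $R_j$, by the first omitted power of $\eta$ up to logarithms. Because the truncation order is arbitrary, Eq. (9) can be differentiated termwise.

The first curvature correction to $\mathcal E$ is $n\eta(2u'''-G_+u')=-n\eta Bu'$. Locality of the inverse then gives

$$u_{\mathbf R}=V+\eta\sum_j(-1)^{N-j}U_1(r-R_j)+\tilde O(\epsilon)+O(\eta\epsilon^\gamma), \tag{C3}$$

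where $U_1=nL^{-1}BU'$ is even. The same estimate holds after differentiation in $R_j$.

### 3. Long-distance interaction

For two flat walls at $x=\pm s/2$, put $\varphi=1-U$. On $x<0$ the superposition is $U(x+s/2)-\varphi(s/2-x)$. Expand its energy in the second term.

The quadratic part restores the portion of the single-wall energy lying in $x>0$, up to $\tilde O(\epsilon^{3/2})$. The linear part is a boundary term, because $U$ is a solution. Doubling by symmetry gives the interaction energy

$$4\left[g\varphi\varphi'-\varphi'\varphi''-\varphi\varphi'''\right]_{y=s/2}+\tilde O(\epsilon^{3/2}).$$

On inserting the tail, the terms proportional to $|C|^2$ cancel because $\mu^2+\bar\mu^2=g$. This leaves Eq. (7). The correction $\phi^{(0)}$ changes the energy only by $\tilde O(\epsilon^2)$.

For $N$ flat walls, the residual is the sum of the neighboring-pair residuals, up to $O(\epsilon^{1+\gamma})$. By locality the same holds for $\phi^{(0)}$. To this accuracy, in $L^1$ with weight $1+|x|$, the energy density is a sum of single-wall densities and pair excess densities. The former are even about $\xi_j$, and the latter are even about $(\xi_j+\xi_{j+1})/2$.

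By stationarity on $X$, $\Phi_0=\int e\,dx$ and $\Phi_1=n\int xe\,dx$, both evaluated on $u^{(0)}=V+\phi^{(0)}$. This gives the first two lines of Eq. (10). For $d=2$, the second-order term is

$$\Phi_2=\|\partial_xu^{(0)}\|^2-\langle B\partial_xu^{(0)},\phi^{(1)}\rangle+\tilde O(\epsilon)=N\kappa+O(\epsilon^\gamma).$$

Derivatives of the tails obey the same bounds, so these estimates also hold after differentiation in $s$.

## Appendix D: Phase fluctuations and local minimality

### 1. Positivity of $Q_-$

It remains to treat $Q_-$ when $\tau\to0$, including $l=0$. Fix $y_0$ so that $U>1/2$ and $G_-U^2-2UU''>3/2$ for $y\geq y_0$. Outside the layers $|r-R_j|<y_0$, put $v=u\theta$ and use Eq. (B7). This gives

$$R^{-n}Q_-(v)=\sum_jq_j(v)+R^{-n}\int_{\rm out}h[\theta],\qquad h[\theta]\geq|\nabla\theta|^2 .$$

The form $q_j$ is the contribution of layer $j$, including boundary terms that contain only $v$ and $v'$. At $\tau=0$ it has $u$ as an exact null vector.

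Suppose that $Q_-(v)\leq0$ along a sequence, with $v$ not a multiple of the global phase mode. Put $a_j=\theta(R_j+y_0)$ and normalize

$$\sum_j\|v-a_ju\|^2_{H^2({\rm layer}\ j)}+R^{-n}\int_{\rm out}h[\theta]=1 .$$

The integral of $\theta'^2+\tau\theta^2$ is then bounded on arbitrarily long intervals next to each layer. This forces $\tau a_j^2\to0$. Up to $o(1)$, we may therefore set $\tau=0$ in $q_j$ and replace $v$ by $v-a_ju$.

Let $v_j$ be the weak local $H^2$ limit of $v-a_ju$ near wall $j$. It vanishes at $y_0$, and lower semicontinuity gives $\sum_jq_-(v_j)\leq0$. By (W3), every $v_j$ is zero.

All lower-order terms in the $q_j$ then tend to zero, so $R^{-n}Q_-(v)\to1$. This is a contradiction. Hence $Q_-\geq0$, with kernel spanned by $u$.

### 2. Local minimality

Fix one of the solutions. Outside a large ball, $Q_+$ controls $\|\phi\|_{H^2}$ and $Q_-$ controls $\|\nabla(v/u)\|_{H^1}$, up to compact terms. Inside the ball, both control the $H^2$ norm up to compact terms. The positivity proved above therefore implies coercivity transverse to the symmetry modes.

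Let $\psi$ be $H^2$-close to $u$, and hence uniformly close to it. Choose a shell outside that ball. Rotate the global phase so that $\arg(\psi/u)$ has zero mean on the shell. Let $\Theta$ be this argument multiplied by a cutoff that rises from 0 to 1 across the shell. Then

$$\psi=e^{i\Theta}(u+\phi+iv_0),$$

with $v_0$ compactly supported. A small translation makes $\phi$ orthogonal to the $\partial_iu$.

The energy depends on $\Theta$ only through its derivatives. For $d\leq3$, Sobolev embedding therefore gives

$$F[\psi]-F[u]=Q_+(\phi)+Q_-(v_0+u\Theta)+O(\mathcal N^3),$$

where $\mathcal N=\|\phi\|_{H^2}+\|v_0\|_{H^2}+\|\nabla\Theta\|_{H^1}$.

On the shell, $(v_0+u\Theta)/u=\arg(\psi/u)+O(\mathcal N^2)$. The zero-mean condition and coercivity thus bound the quadratic terms below by a positive multiple of $\mathcal N^2$. They dominate the remainder for small $\mathcal N$, so $u$ is a local minimum.
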